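\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Pathwise Uniqueness for Multiplicative Young and Rough Equations with Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
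\maketitle

\begin{abstract}
Matsuda and Mayorcas proved pathwise uniqueness for $\mathrm{d}X=\sigma(X)\dd B$, where $B$ is a fractional Brownian motion with Hurst parameter $H\in(1/3,1)$ and $\sigma$ is elliptic and of H\"older class $\gamma>\frac1{2H}\vee\frac{1-H}{H}$. We give a short proof of their theorem. One estimate, proved for all $H$ at once, shows that $z\mapsto\int\sigma(X_r+z)\dd B_r$ is Lipschitz near the origin when $X$ is an adapted solution. It is obtained by conditioning on the future increments of the noise as well as on the past. The rest of the argument is deterministic, and it also yields path-by-path uniqueness.

\bigskip\noindent
{\sc Keywords and phrases.} Fractional Brownian motion, rough paths, regularisation by noise, local nondeterminism, path-by-path uniqueness.

\noindent
{\sc MSC 2020.} 60H10, 60G22, 60L20, 60H50.
\end{abstract}

\tableofcontents

\section{Introduction}

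Let $B$ be a $d_2$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(1/3,1)$, let $\sigma\colon\R^{d_1}\to\R^{d_1\times d_2}$, and consider
\begin{equation}\label{eq:sde}
\mathrm{d}X_t=\sigma(X_t)\dd B_t,\qquad X_0=x\in\R^{d_1},\qquad t\in[0,T].
\end{equation}
This is a Young equation if $H>1/2$. If $H\le1/2$ it is a rough equation, driven by the canonical lift of $B$. Deterministic theory \cite{Lyo94,Lyo98,Dav08} gives uniqueness for $\sigma\in\cC^\gamma$ with $\gamma>1/H$. Matsuda and Perkowski \cite{MP24} found that, for $H>1/2$, adapted solutions remain unique somewhat below this threshold if $\sigma$ is elliptic. Matsuda and Mayorcas \cite[Thm.~1.1]{MM25} then proved pathwise uniqueness for uniformly elliptic $\sigma$ whenever
\begin{equation}\label{eq:gamma}
\gamma>\max\Big\{\frac1{2H},\frac{1-H}{H}\Big\}.
\end{equation}
Their theorem underlies the recent large deviation principle of Friz and Takano \cite{FT26}.

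The proof in \cite{MM25}, which is the only one we know of, derives a linear equation for the difference of two adapted solutions. The driver of that equation is constructed separately in the two regimes, using three versions of the stochastic sewing lemma. This requires splitting the fBm into a history and an update, lifting the update to a rough path, and analysing integrals against it by Wiener chaos and kernel computations. For $H\le1/2$ the driver must then be lifted jointly with $B$. Finally, stopping times are used to keep convex combinations of the two solutions non-degenerate.

The proof below needs none of these steps, and no moment bounds on solutions. Its tools are the deterministic sewing lemma, the Littlewood--Paley decomposition, one orthogonal projection in a Gaussian space, and Burkholder's inequality.

\paragraph*{Relation to Earlier Work}
Deducing uniqueness from the regularity of an averaged field is an idea of Davie \cite{Dav07}. Catellier and Gubinelli \cite{CG16} developed it for additive fractional noise. They estimate the field by Littlewood--Paley blocks and compare an arbitrary solution with one adapted solution; Sec.~\ref{sec:young} is their nonlinear Young argument. Averaged fields with a fractional integrator were studied by Galeati and Harang \cite{GH22}, along a deterministic path and for $H>1/2$.

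From \cite{MM25} we take the approximation of an integral by freezing $\sigma(X)$ one step before the interval of integration. Such a time lag appears in Gerencs\'er's work \cite{Ger23}, and the splitting of a sum into martingale differences and conditional means is the mechanism of L\^e's stochastic sewing \cite{Le20}. We use it at just one time scale for each frequency. The variance bound in Lem.~\ref{lem:gauss} is a variant of two-sided local nondeterminism, which goes back to Pitt \cite{Pit78}, and is proved by the classical Fourier argument. What we add is the use of this conditioning to average Young and rough integrals, and a comparison argument in the rough case which needs only the averaged field.

\subsection{Main Result}

The notions of $(\cF_t)$-fBm and of solution are recalled in Sec.~\ref{subsec:fbm} and Def.~\ref{def:sol}. The following statement contains \cite[Thm.~1.1]{MM25}.

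\begin{theorem}[Pathwise Uniqueness]\label{thm:main}
Let $d_1,d_2\in\mathbb N$ and $H\in(1/3,1)$, and let $\gamma$ satisfy \eqref{eq:gamma}. Suppose that $\sigma$ is locally of class $\cC^\gamma$ and that $\sigma\sigma^\top$ is positive definite at every point. Let $B$ be an $(\cF_t)$-fBm and let $X$ be an $(\cF_t)$-adapted process. Then, for all $\omega$ outside a null set, if $X(\omega)$ solves \eqref{eq:sde} it is the only solution driven by $B(\omega)$.

In particular, any two adapted solutions of \eqref{eq:sde} driven by $B$ are indistinguishable.
\end{theorem}

\begin{proof}
By self-similarity we may take $T=1$, and we may decrease $\gamma$ subject to \eqref{eq:gamma}. For $m\in\mathbb N$ let $\pi_m\colon\R^{d_1}\to\R^{d_1}$ be smooth, compactly supported, and equal to the identity on $\{|y|\le m\}$. Then $\sigma\circ\pi_m$ is globally of class $\cC^\gamma$ and uniformly elliptic. Solutions are continuous paths, so any two of them also solve the equation with coefficient $\sigma\circ\pi_m$ for some $m$. Taking a countable union of null sets, we may therefore assume that
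\begin{equation}\label{eq:standing}
T=1,\qquad \sigma\in\cC^\gamma,\qquad \sigma\sigma^\top\ge c\,\mathrm{Id}\ \text{ for some }c>0,\qquad
\gamma\in\begin{cases}(0,1),&H>1/2,\\(1,2),&H\le1/2.\end{cases}
\end{equation}
Under \eqref{eq:gamma} and \eqref{eq:standing}, which are in force from Sec.~\ref{sec:prelim} on, the claim is proved in Thm.~\ref{thm:young} and Thm.~\ref{thm:rough}.
\end{proof}

\begin{remark}[Path-by-Path Uniqueness]
The competing solution in Thm.~\ref{thm:main} need not be adapted. Thus path-by-path uniqueness holds as soon as an adapted solution exists. For bounded, uniformly elliptic $\sigma\in\cC^\gamma$, a strong solution is provided by compactness and the Yamada--Watanabe theorem, see \cite[Sec.~1.1]{MM25}. Conditions for path-by-path uniqueness were left open in \cite[Rem.~1.7]{MM25}, and we see that \eqref{eq:gamma} suffices. For earlier path-by-path results with multiplicative noise, see \cite{Dav11} in the Brownian case and \cite{DG24} for fBm with regular $\sigma$ and irregular drift.
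\end{remark}

\subsection{Overview of the Proof}

If $Y$ is a second solution, then $Z=Y-X$ satisfies
\[
Z_t=\int_0^t\big(\sigma(X_r+Z_r)-\sigma(X_r)\big)\dd B_r .
\]
We therefore study $\int_s^t\sigma(X_r+z)\dd B_r$ for constant $z$. This field involves only $X$.

To show that it is Lipschitz in $z$, consider a Littlewood--Paley block $g$ of $\nabla\sigma$, of frequency $\lambda$. Cut time into cells of length $h$, slightly larger than $\lambda^{-1/H}$. On a cell $[s,s+h]$ put $v=s-h$ and $a=\sigma(X_v)$, and approximate the integral of $g(X+z)$ by
\begin{equation}\label{eq:intro}
\int_s^{s+h}g\big(z+X_v+a(B_s-B_v)+a(B_r-B_s)\big)\dd B_r .
\end{equation}
Now condition on $\cF_v$ \emph{and on all increments of $B$ after time $s$}. The integrator and its iterated integrals are then fixed, so the kind of integral no longer matters. Yet $B_s-B_v$ still contains an independent Gaussian vector of size $h^H\gg\lambda^{-1}$. Averaging over this vector applies the heat semi-group to $g$, which makes it exponentially small. Hence, along every other cell, the integrals \eqref{eq:intro} are almost martingale differences.

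Up to arbitrarily small losses in the exponents, each integral has size $h^{\gamma H}$ and each approximation error has size $h^{(\gamma+\gamma\wedge1)H}$. The $1/h$ cells together contribute
\[
h^{\gamma H-1/2}+h^{(\gamma+\gamma\wedge1)H-1}.
\]
Both exponents are positive exactly when \eqref{eq:gamma} holds, so we can sum over the blocks. This is done in Sec.~\ref{sec:field}. In Sec.~\ref{sec:young} (Young case) and Sec.~\ref{sec:rough} (rough case), one application of the sewing lemma then gives $Z=0$.

\subsection{Notation}

\begin{itemize}
\item For a path $y$ we write $y_{s,t}=y_t-y_s$. For a function $\Xi$ of two times we write $\delta\Xi_{s,u,t}=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$, where $s\le u\le t$. Terms $o(t-s)$ are uniform in $s,t$ as $t-s\to0$.
\item For non-integer $\gamma>0$, $\cC^\gamma$ is the space of functions whose derivatives of order $0,\dots,\lfloor\gamma\rfloor$ are bounded and $(\gamma-\lfloor\gamma\rfloor)$-H\"older. The supremum norm in space is $\|\cdot\|_\infty$, and the norm of $L^p(\Omega)$ is $\|\cdot\|_{L^p}$.
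\item For $\phi\colon\R^m\to\R^{d_1\times d_2}$ and $w\in\R^m$, the matrix $\nabla\phi(y)w$ is the derivative in direction $w$. For $a\in\R^{m\times d_2}$, the linear map $\nabla\phi(y)a$ sends $b\otimes b'\in\R^{d_2}\otimes\R^{d_2}$ to $(\nabla\phi(y)ab)b'$.
\item The letters $C,c$ denote positive deterministic constants. The constant in $\lesssim$ may also depend on $\omega$ and on the solutions considered. No constant depends on the times, intervals, shifts or frequencies involved.
\item We set $\chi=1$ if $H\le1/2$ and $\chi=0$ if $H>1/2$. In the latter case, terms carrying a factor $\chi$ are simply omitted.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

By \eqref{eq:gamma} we can fix $\mu$, and then $\eps>0$, such that
\begin{equation}\label{eq:mu}
\tfrac12\vee(1-H)<\mu<\gamma H,\qquad 8\eps<\gamma H-\mu,\qquad \eps<\mu+H-1 .
\end{equation}
Put $\alpha=H-\eps$ and $\nu=(\gamma\wedge1)\alpha$. Then
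\begin{equation}\label{eq:exponents}
\mu<\gamma\alpha,\qquad \mu+\nu>1,\qquad
\begin{cases}\mu<\nu<\alpha,&H>1/2,\\ \nu=\alpha<\mu<2\alpha,&H\le1/2.\end{cases}
\end{equation}
In both cases $\alpha+\mu>1$ and $3\alpha\ge2\alpha+\nu>1$.

\subsection{Frequency Blocks and the Heat Semi-Group}

We say that a bounded continuous function on $\R^{d_1}$ \emph{has frequency $\lambda$} if its Fourier transform is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. This property is preserved by translations, derivatives, linear combinations and uniform limits. Let $F$ have frequency $\lambda$, and let $G$ be a centred Gaussian vector with covariance at least $\rho^2\,\mathrm{Id}$. Then
\begin{equation}\label{eq:heat}
\|\nabla^kF\|_\infty\le C_k\lambda^k\|F\|_\infty,\qquad
\sup_y|\E F(y+G)|\le Ce^{-c\lambda^2\rho^2}\|F\|_\infty ,
\end{equation}
see \cite[Lem.~2.1 and 2.4]{BCD11}. The second bound is stated there for covariance equal to $\rho^2\,\mathrm{Id}$. The general case follows because $G$ has the law of such a vector plus an independent one.

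The Littlewood--Paley decomposition \cite[Ch.~2]{BCD11} gives
\begin{equation}\label{eq:LP}
\sigma=\sum_{j\ge0}\sigma_j,\qquad \|\sigma_j\|_\infty\le C2^{-j\gamma}.
\end{equation}
Here $\sigma_0$ is smooth with bounded derivatives, $\sigma_j$ has frequency $2^j$ for $j\ge1$, and the series converges in $\cC^{\gamma'}$ for every $\gamma'<\gamma$.

\subsection{Fractional Brownian Motion}\label{subsec:fbm}

We work on a filtered probability space in which $\cF_0$ contains the null sets. An fBm has the Volterra representation $B_t=\int_0^tK_H(t,r)\dd W_r$ with a Brownian motion $W$. For each $t$, the components of $(B_r)_{r\le t}$ and those of $(W_r)_{r\le t}$ span the same closed subspace $\cH_t$ of $L^2(\Omega)$, see \cite[Sec.~5.1.3]{Nua06}. As in \cite{MM25}, $B$ is called an \emph{$(\cF_t)$-fBm} if $W$ is an $(\cF_t)$-Brownian motion. In that case $B$ is adapted and
\begin{equation}\label{eq:indep}
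\text{the orthogonal complement $\cH_1\ominus\cH_v$ is independent of $\cF_v$,}
\end{equation}
because it is spanned by the increments of $W$ after time $v$.

Let $\BB_{s,t}=\int_s^tB_{s,r}\otimes\mathrm{d}B_r$ be the Young integral if $H>1/2$ and the canonical lift if $H\le1/2$. We use three standard facts \cite[Ch.~10]{FH20}, \cite[Ch.~15]{FV10}. First, Chen's relation $\delta\BB_{s,u,t}=B_{s,u}\otimes B_{u,t}$ holds. Second, $\BB_{s,t}$ is a limit in probability of iterated integrals of piecewise linear interpolations, so it is measurable, up to null sets, with respect to the increments of $B$ in $[s,t]$. Third,
\[
M=1+\sup_{s<t}\frac{|B_{s,t}|}{(t-s)^\alpha}+\sup_{s<t}\frac{|\BB_{s,t}|}{(t-s)^{2\alpha}}
\]
has finite moments of all orders. We discard the null set where $M=\infty$.

\begin{lemma}[Conditioning on Past and Future]\label{lem:gauss}
Let $0\le v<s\le1$, and let $\cG$ be generated by $\cF_v$ and $(B_{s,r})_{r\in[s,1]}$. There is a centred Gaussian vector $G$, independent of $\cG$, such that $B_{v,s}-G$ is $\cG$-measurable. Its covariance is $\rho^2\,\mathrm{Id}$ with $\rho\ge c(s-v)^H$.
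\end{lemma}

\begin{proof}
Let $\cK$ be the closed span of $\cH_v$ and the components of $(B_{s,r})_{r\in[s,1]}$. Let $G^i$ be the part of $B^i_{v,s}$ orthogonal to $\cK$. Then $B_{v,s}-G$ is $\cG$-measurable. The $G^i$ are orthogonal to $\cK\ominus\cH_v$, and all these variables lie in the Gaussian space $\cH_1\ominus\cH_v$. By \eqref{eq:indep}, $G$, $\cK\ominus\cH_v$ and $\cF_v$ are mutually independent. The last two generate $\cG$, so $G$ is independent of $\cG$.

The components of $B$ are i.i.d., hence so are those of $G$. Their standard deviation $\rho$ is the infimum of $\|\int f\dd B^1\|_{L^2}$ over step functions $f$ on $[0,1]$ which equal $1$ on $(v,s)$. For any real step function,
\[
\Big\|\int f\dd B^1\Big\|_{L^2}^2=c_H\int_\R|\hat f(\xi)|^2|\xi|^{1-2H}\dd\xi .
\]
Indeed, this holds for indicators of intervals by scaling, and then in general by polarisation. Fix $\psi\in C_c^\infty(0,1)$ with integral $1$ and put $h=s-v$. If $f=1$ on $(v,s)$, Plancherel's theorem and the Cauchy--Schwarz inequality give
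\begin{align*}
1=\int f(r)\,\frac1h\,\psi\Big(\frac{r-v}{h}\Big)\dd r
&\le C\Big\|\int f\dd B^1\Big\|_{L^2}\Big(\int_\R|\hat\psi(h\xi)|^2|\xi|^{2H-1}\dd\xi\Big)^{1/2}\\
&\le Ch^{-H}\Big\|\int f\dd B^1\Big\|_{L^2}.\qedhere
\end{align*}
\end{proof}

\subsection{Sewing and Solutions}

\begin{lemma}[Sewing Lemma, {\cite{Gub04}, \cite[Lem.~4.2]{FH20}}]\label{lem:sewing}
Suppose that, on an interval $I\subset[0,1]$, we have $|\Xi_{s,t}|\lesssim(t-s)^\alpha$ and $|\delta\Xi_{s,u,t}|\le A(t-s)^\kappa$ with $\kappa>1$. Then the sums $\sum_{[u,r]\in\pi}\Xi_{u,r}$ over partitions $\pi$ of $[s,t]\subset I$ converge, as the mesh $|\pi|$ tends to $0$, to a limit $\mathcal I_{s,t}$. It satisfies $\delta\mathcal I=0$ and
\[
|\mathcal I_{s,t}-\Xi_{s,t}|\le C_\kappa A(t-s)^\kappa .
\]
\end{lemma}

Two consequences follow by summing over a partition. The sum along $\pi$ is within $C_\kappa A|\pi|^{\kappa-1}$ of its limit. And if a path $y$ satisfies $y_{s,t}=\Xi_{s,t}+o(t-s)$, then $\mathcal I_{s,t}=y_{s,t}$.

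Following Davie \cite{Dav08}, we describe solutions by their local expansion.

\begin{definition}\label{def:sol}
For a given $\omega$, a continuous path $y$ is a \emph{solution} of \eqref{eq:sde} if $y_0=x$ and
\begin{equation}\label{eq:sol}
y_{s,t}=\sigma(y_s)B_{s,t}+\chi\,\nabla\sigma(y_s)\sigma(y_s)\BB_{s,t}+o(t-s).
\end{equation}
\end{definition}

Every Young solution, and every controlled rough solution with Gubinelli derivative $\sigma(y)$, satisfies \eqref{eq:sol}. This is the remainder bound of Lem.~\ref{lem:sewing} for the integral $\int\sigma(y)\dd B$.

\begin{remark}[The Gubinelli Derivative]
In \cite[Def.~4.1]{MM25} a rough solution is a controlled pair $(y,y')$. As noted there, necessarily $y'=\sigma(y)$, so Thm.~\ref{thm:main} gives uniqueness of the pair. Here is a direct argument. Both $y'$ and $\sigma(y)$ are Gubinelli derivatives of $y$, so $|(y'_s-\sigma(y_s))B_{s,t}|\lesssim(t-s)^\beta$ for some $\beta>1/2\ge H$. For fixed $s<1$ and large $n$, the matrix $Q_n$ with columns $n^HB_{s,s+k/n}$, $1\le k\le d_2$, is a.s.\ invertible, and its law does not depend on $n$. By Fatou's lemma, a.s.\ $\liminf_n|Q_n^{-1}|<\infty$ for all rational $s<1$. On this event the bound $|y'_s-\sigma(y_s)|\lesssim n^{H-\beta}|Q_n^{-1}|$ and continuity give $y'=\sigma(y)$.
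\end{remark}

\begin{lemma}\label{lem:apriori}
Every solution $y$ satisfies
\[
|y_{s,t}|\lesssim(t-s)^\alpha,\qquad|\sigma(y)_{s,t}|\lesssim(t-s)^\nu,\qquad|y_{s,t}-\sigma(y_s)B_{s,t}|\lesssim(t-s)^{\alpha+\nu}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:sol} and implies the second. If $H\le1/2$, the third also follows from \eqref{eq:sol}, since $\alpha+\nu=2\alpha<1$. If $H>1/2$, then $\alpha+\nu>1$, and we apply Lem.~\ref{lem:sewing} to $\Xi_{s,t}=\sigma(y_s)B_{s,t}$, for which $\delta\Xi_{s,u,t}=-\sigma(y)_{s,u}B_{u,t}$.
\end{proof}

\subsection{Young and Rough Integration}

Let $U$ be a path in $\R^m$ and $U'$ a path in $\R^{m\times d_2}$, called its derivative. For $\phi\colon\R^m\to\R^{d_1\times d_2}$ put $f=\phi(U)$ and, if $\phi$ is differentiable, $f'=\nabla\phi(U)U'$. The rough integral $\int\phi(U)\dd B$ is the limit of the sums of $\Xi_{s,t}=f_sB_{s,t}+f'_s\BB_{s,t}$. By Chen's relation,
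\begin{equation}\label{eq:delta}
-\delta\Xi_{s,u,t}=(f_{s,u}-f'_sB_{s,u})B_{u,t}+f'_{s,u}\BB_{u,t}.
\end{equation}
The Young integral, used for $H>1/2$, is defined in the same way with $f'$ replaced by $0$. In that case $2\alpha>1$, so a bounded $f'$ has no effect on the limit. For smooth $\phi$ we can therefore treat both integrals together.

\begin{lemma}\label{lem:cell}
Let $[s,t]\subset[0,1]$ have length $h$, and let $K\ge M$. Suppose that for all $u<r$ in $[s,t]$,
\begin{equation}\label{eq:controlled}
|U'_u|\le K,\quad|U'_{u,r}|\le Kq,\quad|U_{u,r}-U'_uB_{u,r}|\le K(r-u)^\alpha q,\quad\text{where }q=\Big(\frac{r-u}{h}\Big)^\nu .
\end{equation}
Let $\phi$ be smooth, with $|\nabla\phi|+h^\alpha|\nabla^2\phi|\le\Phi$ on a convex set containing the range of $U$. Then
\[
\Big|\int_s^t\phi(U_r)\dd B_r-\phi(U_s)B_{s,t}\Big|\le CK^5\Phi h^{2\alpha}.
\]
For given $h$, $K$ and $\Phi$, the sums defining the integral converge uniformly in $(U,U')$ and $\phi$.
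\end{lemma}

\begin{proof}
We have $|U_{u,r}|\le2K^2(r-u)^\alpha$, and $(r-u)^\alpha\le h^\alpha q$ because $\nu\le\alpha$. Taylor's formula gives
\[
|f'_{u,r}|\le CK^3\Phi q,\qquad|f_{u,r}-f'_uB_{u,r}|\le CK^4\Phi(r-u)^\alpha q .
\]
By \eqref{eq:delta}, Lem.~\ref{lem:sewing} applies with $\kappa=2\alpha+\nu$ and $A=CK^5\Phi h^{-\nu}$. It remains to note that $|f'_s\BB_{s,t}|\le CK^2\Phi h^{2\alpha}$.
\end{proof}

\section{Integrals with Irregular Integrand}\label{sec:field}

Let $X$ be adapted, and let $\omega$ be such that $X(\omega)$ is a solution. For $z\in\R^{d_1}$ we give the path $X+z$ the derivative $\sigma(X)$. By Lem.~\ref{lem:apriori}, this pair satisfies \eqref{eq:controlled} with $K\lesssim1$ on every interval. Set $\gamma'=\mu/\alpha<\gamma$. For $\phi\in\cC^{\gamma'}$ define the \emph{averaged field} $\Gamma$ and its compensated version $S$ by
\[
\Gamma_{s,t}\phi(z)=\int_s^t\phi(X_r+z)\dd B_r,\qquad
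S_{s,t}\phi(z)=\Gamma_{s,t}\phi(z)-\chi\,\phi(X_s+z)B_{s,t}.
\]
The integral exists, and
\begin{equation}\label{eq:expansion}
\big|\Gamma_{s,t}\phi(z)-\phi(X_s+z)B_{s,t}-\chi\,\nabla\phi(X_s+z)\sigma(X_s)\BB_{s,t}\big|\lesssim\|\phi\|_{\cC^{\gamma'}}(t-s)^{\alpha+\mu}.
\end{equation}
To see this, let $\|\phi\|_{\cC^{\gamma'}}\le1$ and $f=\phi(X+z)$. If $H>1/2$, then $\gamma'<1$ and $|f_{s,u}|\lesssim(u-s)^\mu$. If $H\le1/2$, then $1<\gamma'<2$, and Lem.~\ref{lem:apriori} gives $|f_{s,u}-f'_sB_{s,u}|\lesssim(u-s)^\mu$ and $|f'_{s,u}|\lesssim(u-s)^{\mu-\alpha}$. In both cases \eqref{eq:expansion} follows from \eqref{eq:delta} and Lem.~\ref{lem:sewing}.

The aim of this section is the following estimate.

\begin{proposition}\label{prop:field}
For almost every $\omega$, if $X(\omega)$ is a solution then
\begin{equation}\label{eq:field}
|S_{s,t}\sigma(z)-S_{s,t}\sigma(\bar z)|\lesssim|z-\bar z|\,(t-s)^\mu\qquad\text{for all }0\le s<t\le1\text{ and }|z|,|\bar z|\le1 .
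\end{equation}
\end{proposition}

\subsection{A Single Frequency}

To the frequency $2^j$ we attach the time scale $h_j=2^{-j/(H+\eps)}$.

\begin{lemma}\label{lem:block}
For $j\ge1$ let $g_j\colon\R^{d_1}\to\R^{d_1\times d_2}$ be deterministic, of frequency $2^j$, with $\|g_j\|_\infty\le1$. For almost every $\omega$, if $X(\omega)$ is a solution then
\begin{equation}\label{eq:block}
|S_{s,t}g_j(z)|\lesssim h_j^{\alpha-6\eps}\Big(\frac{t-s}{h_j}\Big)^\mu\qquad\text{for all }j\ge1,\ 0\le s<t\le1\text{ and }|z|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $g=g_j$, $\lambda=2^j$, $h=h_j$ and $n=(t-s)/h$. Then $\|\nabla^kg\|_\infty\le C_k\lambda^k$ by \eqref{eq:heat}, and
\begin{equation}\label{eq:scales}
\lambda h^\alpha=\lambda^2h^{2H}=h^{-2\eps}\ge1,\qquad nh\le1 .
\end{equation}

\textbf{Step 1: short intervals.}
For $n\le1$, Lem.~\ref{lem:cell} with $\Phi=C\lambda^2h^\alpha$ gives
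\[
|\Gamma_{s,t}g(z)-g(X_s+z)B_{s,t}|\lesssim\lambda^2h^\alpha(t-s)^{2\alpha}=h^{\alpha-4\eps}n^{2\alpha}.
\]
Also, $|g(X_s+z)B_{s,t}|\lesssim h^\alpha n^\alpha$ for every $n$. Recall that $\mu<\alpha$ if $\chi=0$, and $\alpha<\mu<2\alpha$ if $\chi=1$. Thus \eqref{eq:block} holds for $n\le1$, and for $n>1$ it suffices to prove it with $\Gamma$ in place of $S$. Now $\Gamma$ is additive, and an interval of length at most $h$ contributes $\lesssim h^{\alpha-4\eps}$. After removing such an interval at each end, we may assume that $s,t\in\{h,2h,\dots\}$. Then $[s,t]$ is a union of $n$ consecutive cells
\[
J_k=[kh,(k+1)h]\subset[0,1],\qquad k\ge1 .
\]

\textbf{Step 2: frozen integrals.}
This step uses only that $X$ is adapted. For a cell $J_k$ put $v=(k-1)h$ and $a=\sigma(X_v)$, and define
\[
F_k(y)=\int_{J_k}g(y+aB_{kh,r})\dd B_r,\qquad \xi_k(z)=F_k(z+X_v+aB_{v,kh}).
\]
The path inside $g$ is given the constant derivative $a$. By Lem.~\ref{lem:cell} with $K=CM$,
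\begin{equation}\label{eq:F}
\|F_k\|_\infty\le CM^5h^{\alpha-4\eps}.
\end{equation}
The same lemma shows that $F_k$ is a uniform limit of linear combinations of translates of $g$ and $\nabla g$. Hence $F_k$ has frequency $\lambda$.

Let $\cG$ and $G$ be given by Lem.~\ref{lem:gauss} for the times $v<kh$. The function $F_k$ depends only on $a$ and on the increments of $B$ in $J_k$, so it is $\cG$-measurable. So are $X_v$, $a$ and $B_{v,kh}-G$. Conditionally on $\cG$, the vector $aG$ is centred Gaussian, with covariance $\rho^2aa^\top\ge ch^{2H}\mathrm{Id}$ by ellipticity. Therefore \eqref{eq:heat} and \eqref{eq:scales} give
\[
\big|\E[\xi_k(z)\mid\cG]\big|\le C\exp(-ch^{-2\eps})\|F_k\|_\infty\le Ch\|F_k\|_\infty .
\]
Since $\cF_v\subset\cG$, we deduce from \eqref{eq:F} that for $p\in[2,\infty)$,
\[
\|\xi_k(z)\|_{L^p}\le C_ph^{\alpha-4\eps},\qquad
\big\|\E[\xi_k(z)\mid\cF_{(k-1)h}]\big\|_{L^p}\le C_ph^{1+\alpha-4\eps}.
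\]
The variable $\xi_k(z)$ is $\cF_{(k+1)h}$-measurable. So $D_k=\xi_k(z)-\E[\xi_k(z)\mid\cF_{(k-1)h}]$ is a martingale difference sequence along even $k$, and also along odd $k$. To each of these we apply Burkholder's inequality \cite{Bur73} in the form $\|\sum D_k\|_{L^p}^2\le C_p\sum\|D_k\|_{L^p}^2$. For a sum over $n$ consecutive cells we obtain
\[
\Big\|\sum_k\xi_k(z)\Big\|_{L^p}\le C_ph^{\alpha-4\eps}(n^{1/2}+nh)\le C_ph^{\alpha-4\eps}n^{1/2}.
\]
By Markov's inequality, the modulus of the sum exceeds $h^{\alpha-5\eps}n^{1/2}$ with probability at most $C_ph^{\eps p}$.

Let $\Lambda_j$ be the set of points of $h^2\mathbb Z^{d_1}$ in the closed unit ball. There are at most $Ch^{-2d_1-2}$ choices of a point of $\Lambda_j$ and a run of consecutive cells. Take $\eps p\ge2d_1+3$. Since $\sum_jh_j<\infty$, the Borel--Cantelli lemma shows that, almost surely,
\begin{equation}\label{eq:frozen}
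\Big|\sum_k\xi_k(\bar z)\Big|\lesssim h^{\alpha-5\eps}n^{1/2}
\end{equation}
for all $j$, all $\bar z\in\Lambda_j$, all $n$ and all runs of $n$ consecutive cells.

\textbf{Step 3: the freezing error.}
Fix $\omega$ such that \eqref{eq:frozen} holds and $X(\omega)$ is a solution. Given $|z|\le1$, choose $\bar z\in\Lambda_j$ with $|z-\bar z|\le Ch^2$. On the cell $J_k$, with $v$ and $a$ as above, define
\[
V_r=\bar z+X_v+aB_{v,r},\quad V'_r=a,\qquad
E_r=\frac{X_r+z-V_r}{h^\nu},\quad E'_r=\frac{\sigma(X_r)-a}{h^\nu}.
\]
By Lem.~\ref{lem:apriori} we have $|E_r|\lesssim h^\alpha$ and $|E'_r|\lesssim1$. Moreover,
\[
E'_{u,r}=h^{-\nu}\sigma(X)_{u,r},\qquad E_{u,r}-E'_uB_{u,r}=h^{-\nu}\big(X_{u,r}-\sigma(X_u)B_{u,r}\big).
\]
Hence $U=(V,E)$ satisfies \eqref{eq:controlled} on $J_k$ with $K\lesssim1$. Put $\phi(y,e)=g(y+h^\nu e)-g(y)$. Then
\[
\int_{J_k}g(X_r+z)\dd B_r-\xi_k(\bar z)=\int_{J_k}\phi(U_r)\dd B_r ,
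\]
because the sums defining the two sides agree. On the convex set $\{(y,e):|e|\le\sup_{J_k}|E|\}$ we have
\[
|\nabla^i\phi|\lesssim\lambda^{i+1}h^{\alpha+\nu},\qquad i=0,1,2 .
\]
For $\phi$ and its derivatives in $y$ alone, this is the mean value theorem. A derivative of order $i$ which involves $e$ is at most $C\lambda^ih^\nu$, and $1\le\lambda h^\alpha$. Lem.~\ref{lem:cell} now gives
\[
\Big|\int_{J_k}\phi(U_r)\dd B_r\Big|\lesssim h^{\alpha+\nu}\big(\lambda h^\alpha+(\lambda h^\alpha)^2+(\lambda h^\alpha)^3\big)\lesssim h^{\alpha+\nu-6\eps}.
\]
Summing over the $n$ cells and using \eqref{eq:frozen},
\[
|\Gamma_{s,t}g(z)|\lesssim h^{\alpha-6\eps}\big(n^{1/2}+nh^\nu\big)\le h^{\alpha-6\eps}\big(n^{1/2}+n^{1-\nu}\big).
\]
Since $\mu>1/2$ and $\mu>1-\nu$, this proves \eqref{eq:block}.
\end{proof}

\subsection{Summing the Frequencies}

\begin{proof}[Proof of Prop.~\ref{prop:field}]
By \eqref{eq:heat} and \eqref{eq:LP}, for $j\ge1$ and $1\le i\le d_1$,
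\[
\|\partial_i\sigma_j\|_\infty\le C2^{j(1-\gamma)}=Ch_j^{(\gamma-1)(H+\eps)}\le Ch_j^{(\gamma-1)H-\eps}.
\]
Apply Lem.~\ref{lem:block} to the functions $\partial_i\sigma_j$, divided by this bound. Outside a null set, if $X$ is a solution then
\[
\sup_{|z|\le1}|S_{s,t}\partial_i\sigma_j(z)|\lesssim h_j^{\gamma H-\mu-8\eps}(t-s)^\mu .
\]
For $j=0$, where $h_0=1$, the same bound follows directly from Lem.~\ref{lem:cell} and \eqref{eq:exponents}. The sums defining $\Gamma_{s,t}\partial_i\sigma_j(z)$ converge uniformly in $z$, so $S_{s,t}\partial_i\sigma_j=\partial_iS_{s,t}\sigma_j$. Thus, for $|z|,|\bar z|\le1$,
\[
|S_{s,t}\sigma_j(z)-S_{s,t}\sigma_j(\bar z)|\lesssim h_j^{\gamma H-\mu-8\eps}|z-\bar z|\,(t-s)^\mu .
\]
The right-hand side is summable in $j$ by \eqref{eq:mu}. Finally, $S_{s,t}\sigma(z)=\sum_jS_{s,t}\sigma_j(z)$ by \eqref{eq:expansion}, since the series \eqref{eq:LP} converges in $\cC^{\gamma'}$.
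\end{proof}

In the remaining two sections $\omega$ is fixed, and we abbreviate $\Gamma_{s,t}(z)=\Gamma_{s,t}\sigma(z)$ and $S_{s,t}(z)=S_{s,t}\sigma(z)$.

\section{Young Case: $H\in(1/2,1)$}\label{sec:young}

\begin{theorem}\label{thm:young}
Assume \eqref{eq:gamma} and \eqref{eq:standing}, with $H>1/2$. For $\omega$ outside the null set of Prop.~\ref{prop:field}, if $X(\omega)$ is a solution then it is the only one.
\end{theorem}

\begin{proof}
Let $Y$ be another solution and put $Z=Y-X$. Suppose that $Z_\tau=0$ for some $\tau<1$, and let $I=[\tau,\tau+\eta]\cap[0,1]$. It suffices to show that $Z=0$ on $I$ for some $\eta\in(0,1]$ independent of $\tau$. By Lem.~\ref{lem:apriori} we may take $\eta$ so small that $|Z|\le1$ on $I$, and
\[
N=\sup_{s<t\text{ in }I}\frac{|Z_{s,t}|}{(t-s)^\mu}
\]
is finite. Set $\Xi_{s,t}=\Gamma_{s,t}(Z_s)-\Gamma_{s,t}(0)$. By \eqref{eq:sol} and \eqref{eq:expansion}, $Z_{s,t}=\Xi_{s,t}+o(t-s)$. Here $S=\Gamma$, so additivity of $\Gamma$ and \eqref{eq:field} give
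\[
|\Xi_{s,t}|\lesssim N\eta^\mu(t-s)^\mu,\qquad
|\delta\Xi_{s,u,t}|=|\Gamma_{u,t}(Z_u)-\Gamma_{u,t}(Z_s)|\lesssim N(t-s)^{2\mu}
\]
on $I$. As $2\mu>1$, Lem.~\ref{lem:sewing} yields $N\lesssim\eta^\mu N$. The constant does not depend on $\tau$ or $\eta$, so $N=0$ when $\eta$ is small.
\end{proof}

\section{Rough Case: $H\in(1/3,1/2]$}\label{sec:rough}

The argument is the same, with one correction term. The path $X+z$ has derivative $\sigma(X)$, whereas a second solution $Y$ has derivative $\sigma(Y)$. The term $P\BB$ below accounts for the difference.

\begin{theorem}\label{thm:rough}
Assume \eqref{eq:gamma} and \eqref{eq:standing}, with $H\le1/2$. For $\omega$ outside the null set of Prop.~\ref{prop:field}, if $X(\omega)$ is a solution then it is the only one.
\end{theorem}

\begin{proof}
Let $Y$ be another solution, and put
\[
Z=Y-X,\qquad Z'=\sigma(Y)-\sigma(X),\qquad R_{s,t}=Z_{s,t}-Z'_sB_{s,t},\qquad P=\nabla\sigma(Y)Z'.
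\]
As before, suppose that $Z_\tau=0$ and work on $I=[\tau,\tau+\eta]\cap[0,1]$, with $\eta\le1$ so small that $|Z|\le1$ on $I$. By Lem.~\ref{lem:apriori}, and because $\mu<2\alpha$,
\[
N=\sup_{s<t\text{ in }I}\frac{|R_{s,t}|}{(t-s)^\mu}
\]
is finite.

\textbf{Step 1: bounds in terms of $N$.}
Since $Z_\tau=0$ and $Z'_\tau=0$, we have $Z_t=R_{\tau,t}$. As $\nabla\sigma$ is bounded and $\alpha<\mu$,
\begin{equation}\label{eq:Z}
|Z_t|+|Z'_t|+|P_t|\lesssim N\eta^\mu,\qquad|Z_{s,t}|\lesssim N(t-s)^\alpha .
\end{equation}
We also have $Z'_t=\int_0^1\nabla\sigma(X_t+\theta Z_t)Z_t\dd\theta$. Thus $P_t=L_tZ_t$, where the linear maps $L_t$ are bounded and $(\gamma-1)\alpha$-H\"older in $t\in[0,1]$. Since $\mu-\alpha<(\gamma-1)\alpha<\alpha$, it follows that
\begin{equation}\label{eq:P}
|P_{s,t}|\lesssim N(t-s)^{\mu-\alpha}.
\end{equation}

\textbf{Step 2: sewing.}
Set
\begin{align*}
\Xi_{s,t}&=\Gamma_{s,t}(Z_s)-\Gamma_{s,t}(0)+P_s\BB_{s,t}\\
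&=Z'_sB_{s,t}+S_{s,t}(Z_s)-S_{s,t}(0)+P_s\BB_{s,t}.
\end{align*}
By \eqref{eq:sol} and \eqref{eq:expansion}, both $Z_{s,t}$ and $\Xi_{s,t}$ equal
\[
Z'_sB_{s,t}+\big(\nabla\sigma(Y_s)\sigma(Y_s)-\nabla\sigma(X_s)\sigma(X_s)\big)\BB_{s,t}+o(t-s).
\]
Additivity of $\Gamma$ and Chen's relation give
\begin{align*}
-\delta\Xi_{s,u,t}
&=\Gamma_{u,t}(Z_u)-\Gamma_{u,t}(Z_s)-\big(\nabla\sigma(Y_s)Z'_sB_{s,u}\big)B_{u,t}+P_{s,u}\BB_{u,t}\\
&=\big[S_{u,t}(Z_u)-S_{u,t}(Z_s)\big]+\big[\sigma(Y_u)-\sigma(X_u+Z_s)-\nabla\sigma(Y_s)Z_{s,u}\big]B_{u,t}\\
&\qquad+\big(\nabla\sigma(Y_s)R_{s,u}\big)B_{u,t}+P_{s,u}\BB_{u,t}.
\end{align*}
Each of the last four terms is $\lesssim N(t-s)^{\alpha+\mu}$. For the first, use \eqref{eq:field} and \eqref{eq:Z}. For the second, the points $Y_u$ and $X_u+Z_s$ differ by $Z_{s,u}$, and both are at distance $\lesssim(t-s)^\alpha$ from $Y_s$. The bracket is therefore
\[
\lesssim(t-s)^{(\gamma-1)\alpha}|Z_{s,u}|\lesssim N(t-s)^{\gamma\alpha}\le N(t-s)^\mu .
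\]
The third term is bounded by the definition of $N$, and the fourth by \eqref{eq:P}. Since $\alpha+\mu>1$, Lem.~\ref{lem:sewing} gives $|Z_{s,t}-\Xi_{s,t}|\lesssim N(t-s)^{\alpha+\mu}$.

\textbf{Step 3: conclusion.}
Using \eqref{eq:field} and \eqref{eq:Z} once more,
\[
|R_{s,t}|\le|Z_{s,t}-\Xi_{s,t}|+|S_{s,t}(Z_s)-S_{s,t}(0)|+|P_s\BB_{s,t}|\lesssim N\eta^\alpha(t-s)^\mu .
\]
Hence $N\lesssim\eta^\alpha N$, with a constant independent of $\tau$ and $\eta$. For small $\eta$ this forces $N=0$, so $Z=0$ on $I$ by \eqref{eq:Z}. Starting from $\tau=0$, finitely many such intervals cover $[0,1]$.
\end{proof}

\end{document}
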